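\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Questions}[Theorem]{Questions}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rar}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
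\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\rdeg}{rdeg}
\DeclareMathOperator{\cdeg}{cdeg}
\DeclareMathOperator{\bideg}{bideg}

\begin{document}

\title{\sc A Hilbert--Burch Theorem for Canonical Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a non-Gorenstein Cohen-Macaulay local ring of type $r$ with a canonical ideal $\C$. By a theorem of Kimura, $\C$ has at least $r+1$ relations. We determine the rings that attain this bound, in every dimension and codimension. Up to completion, they are the quotients of Cohen-Macaulay rings of codimension two by Gorenstein ideals. In particular, their first two nonzero Bass numbers determine all the others. We also prove the bound for every Cohen-Macaulay ring of type two, with or without a canonical ideal, and we disprove a conjecture on the bi-canonical degree of a hyperplane section.
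\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $(R,\m,k)$ be a Cohen-Macaulay local ring of dimension $d$ and type $r$, with a canonical ideal $\C$. Ghezzi, Goto, Hong, Hutson and Vasconcelos \cite{GGHV,GGHHV} proposed to stratify such rings by integers read off from $\C$, and to identify the rings at which these integers are smallest. Their canonical degree $\cdeg(R)$ and bi-canonical degree $\bideg(R)$ are computed at the primes of height one. In dimension one, the smallest values single out the almost Gorenstein and the nearly Gorenstein rings. Here we carry out this program for the number of \emph{relations} of $\C$. This number detects the Gorenstein property in every dimension and is unchanged by hyperplane sections. We show that its smallest non-Gorenstein value forces a determinantal structure on the ring.

\medskip

The numbers of generators and of relations of $\C$ are the Bass numbers $\mu^d(R)=r$ and $\mu^{d+1}(R)$. Jorgensen and Leuschke \cite[Question 2.6]{JL} asked whether every non-Gorenstein Cohen-Macaulay ring satisfies
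\begin{equation}\label{JLineq}
\mu^{d+1}(R)\geq \mu^d(R)+1 .
\end{equation}
They observed that equality holds in codimension two, by the Hilbert--Burch theorem. Kimura \cite[Theorem 1.4]{Kimura} recently proved \eqref{JLineq} for generically Gorenstein rings, and so for rings with a canonical ideal. Our main subject is the case of equality.

\medskip

Section 2 introduces the \emph{relation degree} $\rdeg(R)=\mu^{d+1}(R)-\mu^d(R)+1$ and states the results that we take from the literature. In Section 3 we show that an $r\times(r+1)$ presentation of $\C$ always extends to an exact sequence
\[ 0\rar R\rar \C^r\rar \C^{r+1}\rar R^{r+1}\rar R^r\rar \C\rar 0 .\]
Kimura's proof of \eqref{JLineq} passes to dimension one and studies the complex formed by a square presentation matrix and its adjugate. We make the same reduction, replace the adjugate by a bordered determinant, and obtain exactness by comparing indices of lattices.

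\medskip

Section 4 contains the main result, Theorem~\ref{main}. Equality holds in \eqref{JLineq} if and only if $\widehat R\simeq S/J$, where $S$ is a non-Gorenstein Cohen-Macaulay ring of codimension two and $J$ is a Gorenstein ideal of $S$. It is also equivalent to the formula
\[ \sum_{i\geq 0}\mu^{d+i}(R)\,t^i=\frac{r+t-t^2}{1-t-rt^2}. \]
This series was known for rings of codimension two \cite[Section 2]{CSV}, and it passes to quotients by Gorenstein ideals \cite{AF}. The new point is the converse: one numerical equality produces both $S$ and $J$, with no assumption on the codimension of $R$.

\medskip

Section 5 treats rings of type two. We prove \eqref{JLineq} for all of them, including the Artinian ones (Theorem~\ref{type2}). This extends Kimura's theorem to rings that have type at most two at their minimal primes. We also show that the inequality $\bideg(R)\geq\bideg(R/(h))$ of \cite[Conjecture 5.5]{GGHHV} can fail for every admissible element $h$. The other conjecture of that paper, $\cdeg(R)\geq \bideg(R)$, fails by an example of Herzog and Kumashiro \cite[Example 2.5]{HK}. We do not settle \eqref{JLineq} in general: the Artinian rings of type at least three remain.

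\section{Setting up the relation degree}

\noindent
Rings are commutative and Noetherian, and \cite{BH} is our general reference. We write $\lambda$ for length, $\nu$ for the minimal number of generators, $\deg$ for multiplicity, and $M^*=\Hom(M,R)$. The Betti numbers of $M$ are $\beta_i(M)$, and $P_M(t)=\sum_i\beta_i(M)t^i$. We set $\mu^i(R)=\dim_k\Ext^i_R(k,R)$. The \emph{codimension} of a local ring is its embedding dimension minus its dimension.

An ideal $J$ of a local ring $S$ is a \emph{Gorenstein ideal} if $\pd_S S/J=\grade J=g$ and $\Ext^g_S(S/J,S)\simeq S/J$. The ring $S$ itself need not be Gorenstein.

\begin{Theorem}\label{known}
Let $R$ and $S$ be Cohen-Macaulay local rings with canonical modules $\omega_R$ and $\omega_S$, and let $d=\dim R$.
\begin{enumerate}[{\rm (1)}]
\item We have $\beta_i(\omega_R)=\mu^{d+i}(R)$. The module $\omega_R$ has rank one if and only if $R$ is Gorenstein at its minimal primes, and it is then isomorphic to an ideal. \cite[Section 3.3]{BH}.
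\item If $S\rar R$ is surjective and $g=\dim S-d$, then $\omega_R\simeq\Ext^g_S(R,\omega_S)$. \cite[Theorem 3.3.7]{BH}.
\item Let $I$ be an ideal of height two in a regular local ring $A$. Then $A/I$ is Cohen-Macaulay if and only if $I=I_r(X)$ for some $r\times(r+1)$ matrix $X$ with entries in the maximal ideal. In that case $\omega_{A/I}\simeq\coker X$. \cite[Theorems 1.4.17 and 3.3.7]{BH}.
\item Suppose that $S$ has codimension two and is not Gorenstein. If $M$ and $N$ are finitely generated and $\Tor_i^S(M,N)=0$ for all $i>0$, then $M$ or $N$ has finite projective dimension. Indeed $S$ is Golod \cite[Proposition 5.3.4]{Av}, and \cite[Theorem 3.1]{J} applies.
\end{enumerate}
\end{Theorem}

\begin{Definition}
The \emph{relation degree} of a Cohen-Macaulay local ring $R$ of dimension $d$ is
\[ \rdeg(R)=\mu^{d+1}(R)-\mu^d(R)+1. \]
\end{Definition}

If $R$ has a canonical ideal, this is the rank of its second syzygy module. The inequality \eqref{JLineq} says that $\rdeg(R)\geq 2$.

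\begin{Proposition}\label{basic}
Let $R$ be a Cohen-Macaulay local ring.
\begin{enumerate}[{\rm (1)}]
\item $\rdeg(R)=\rdeg(\widehat R)=\rdeg(R/(x))$ for every regular element $x\in\m$.
\item If $R$ has a canonical module, then $\rdeg(R_\p)\leq\rdeg(R)$ for every prime $\p$.
\item $\rdeg(R)\geq0$, with equality if and only if $R$ is Gorenstein.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) We have $\mu^i(R)=\mu^i(\widehat R)=\mu^{i-1}(R/(x))$.

\smallskip
\noindent (2) Over a local ring, every presentation matrix of a module $M$ is equivalent to a minimal one enlarged by an identity block and by zero columns. So its number of columns minus its number of rows is at least $\beta_1(M)-\beta_0(M)$. Apply this to the localization of a minimal presentation of $\omega_R$.

\smallskip
\noindent (3) We may assume that $R$ is complete. The second syzygy $K$ of $\omega_R$ is zero or maximal Cohen-Macaulay. Since $\deg(\omega_R)=\deg(R)$, we get $\deg(K)=\rdeg(R)\deg(R)$. Finally $K=0$ if and only if $\omega_R$ is free, by the Auslander--Buchsbaum formula.
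\end{proof}

\begin{Example}
Let $R$ be a one-dimensional almost Gorenstein ring of type $r\geq2$ and embedding dimension $e$. There is an exact sequence $0\rar R\rar\C\rar k^{r-1}\rar0$, which gives $\beta_1(\C)=(r-1)e$. Hence $\rdeg(R)=(r-1)(e-1)$. A ring can thus have minimal canonical degree and a large relation degree.
\end{Example}

\section{The complex of a presentation}

\noindent
This section uses only two properties of the canonical ideal, so we work in the corresponding generality. A finitely generated module $\C$ is \emph{semidualizing} if the natural map $R\rar\Hom(\C,\C)$ is bijective and $\Ext^i_R(\C,\C)=0$ for $i>0$. This property passes to localizations and to the completion. Over a Cohen-Macaulay local ring, such a module is maximal Cohen-Macaulay \cite[Section 1]{SW}. A canonical ideal is a semidualizing module of rank one.

\subsubsection*{Bordered determinants}
Let $R$ be any ring. Let $\varphi\colon F=R^s\rar G=R^r$ be a matrix with $s\in\{r,r+1\}$ and $I_r(\varphi)=0$. Set
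\[ \C=\coker\varphi,\qquad K=\ker\varphi,\qquad
T=\coker\big(\varphi^*\otimes\C\colon G^*\otimes\C\rar F^*\otimes\C\big). \]
The kernel of $\varphi^*\otimes\C$ is $\Hom(\C,\C)$.

If $s=r$, then $\varphi\adj(\varphi)=\adj(\varphi)\varphi=0$, so the adjugate induces a map
\[ \psi\colon\C\rar K. \]

Suppose that $s=r+1$. For a column $g\in G$ and rows $\alpha,\beta\in F^*$, put
\[ [\alpha,\beta;g]=\det\begin{bmatrix}\varphi&g\\ \alpha&0\\ \beta&0\end{bmatrix}. \]
If $g\in\varphi(F)$, column operations replace $g$ by $0$. Expansion along the first $r$ rows then shows that $[\alpha,\beta;g]\in I_r(\varphi)=0$. If $\alpha=\gamma\varphi$ with $\gamma\in G^*$, row operations replace the row $(\alpha,0)$ by $(0,-\gamma(g))$, and the determinant again lies in $I_r(\varphi)=0$. The same holds with $\beta$ in place of $\alpha$. Therefore the rule $\beta(\psi(\alpha\otimes g))=[\alpha,\beta;g]$ defines a map
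\[ \psi\colon T\rar K. \]
Its image is spanned by the syzygies that appear in the Buchsbaum--Rim complexes \cite{BR} of the $(r-1)\times(r+1)$ submatrices of $\varphi$. We obtain a complex
\begin{equation}\label{six}
0\rar R\xrightarrow{\ \iota\ }G^*\otimes\C\xrightarrow{\varphi^*\otimes\C}F^*\otimes\C\xrightarrow{\ \psi\ }F\xrightarrow{\ \varphi\ }G\rar\C\rar0,
\end{equation}
where $\iota(1)\in\Hom(G,\C)$ is the natural surjection. The formation of $T$, $\psi$ and \eqref{six} commutes with every change of rings.

\subsubsection*{Indices of lattices}
Let $R$ be a Cohen-Macaulay local ring of dimension one, with total ring of fractions $Q$. Let $V$ be a free $Q$-module with basis $v_1,\ldots,v_n$. A \emph{lattice} in $V$ is a finitely generated $R$-submodule that spans $V$. Put $L_0=\sum Rv_i$. For a lattice $L$, choose a regular element $a\in R$ with $aL_0\subset L$, and set
\[ \ind(L)=\lambda(L/aL_0)-\lambda(L_0/aL_0). \]
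This does not depend on $a$. The following properties are standard; compare \cite[Appendix A]{Fulton}.

\begin{Lemma}\label{index}
Let $L$ be a lattice in $V$.
\begin{enumerate}[{\rm (1)}]
\item If $L'\subset L$ is a lattice, then $\lambda(L/L')=\ind(L)-\ind(L')$.
\item Let $V'$ be spanned by some of the $v_i$, and give $V/V'$ the basis formed by the others. If $\overline L$ is the image of $L$ in $V/V'$, then $\ind(L)=\ind(L\cap V')+\ind(\overline L)$.
\item A change of basis of determinant $1$ does not change $\ind(L)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Use the same element $a$ for both lattices.

\smallskip
\noindent (2) Take lengths in the exact sequence
\[ 0\rar (L\cap V')/(aL_0\cap V')\rar L/aL_0\rar \overline L/a\overline{L_0}\rar0 \]
and in the same sequence for $L_0$, and subtract.

\smallskip
\noindent (3) Since $Q$ is a finite product of local rings, $\mathrm{SL}_n(Q)$ is generated by elementary matrices. So we may assume that the change replaces $v_1$ by $v_1+qv_2$. Apply (2) to the span $V'$ of $v_2,\ldots,v_n$. The bases of $V'$ and of $V/V'$ are unchanged.
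\end{proof}

\subsubsection*{Exactness}
The presentation in the next theorem need not be minimal. Note that $I_r(\varphi)=0$, because $I_r(\varphi)$ annihilates the faithful module $\C$.

\begin{Theorem}\label{exact}
Let $R$ be a Cohen-Macaulay local ring and $\C$ a semidualizing module of rank one. Let $\varphi$ be an $r\times s$ presentation matrix of $\C$ with $s\in\{r,r+1\}$. Then $\psi$ is an isomorphism. In particular, if $s=r+1$, the complex \eqref{six} is exact.
\end{Theorem}

\begin{proof}
Let $N$ be the source of $\psi$. Thus $N=\C$ if $s=r$, and $N=T$ if $s=r+1$. Extend $\varphi$ to a free resolution $F_\bullet$ of $\C$. Since $\Ext^1_R(\C,\C)=\Ext^2_R(\C,\C)=0$, the module $T$ is isomorphic to the kernel of $F_2^*\otimes\C\rar F_3^*\otimes\C$. In both cases, then, $N$ is torsion-free and
\begin{equation}\label{S2}
\depth N_\p\geq\min\{2,\height\p\}\quad\text{for every prime }\p .
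\end{equation}

\smallskip
\noindent\emph{Step 1: the map over $Q$.}
The total ring of fractions $Q$ is Artinian and $\C\otimes Q\simeq Q$. Hence there are bases $f_1,\ldots,f_s$ of $F\otimes Q$ and $g_1,\ldots,g_r$ of $G\otimes Q$ such that
\[ \varphi(f_i)=g_i\quad(i<r),\qquad \varphi(f_i)=0\quad(i\geq r). \]
After multiplying $f_s$ and $g_r$ by units of $Q$, we may assume that both bases have determinant $1$ with respect to the standard ones. The adjugate and the bordered determinants can then be computed in the new bases.

Identify $\C\otimes Q$ with $Q$ by sending the class of $g_r$ to $1$. If $s=r$, we find $\psi(1)=f_r$. If $s=r+1$, the classes of the dual vectors $f_r^*,f_{r+1}^*$ form a basis of $T\otimes Q$, and
\begin{equation}\label{values}
\psi(f_r^*)=\pm f_{r+1},\qquad \psi(f_{r+1}^*)=\mp f_r .
\end{equation}
Thus $\psi\otimes Q$ is bijective, and $\psi$ is injective.

\smallskip
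\noindent\emph{Step 2: reduction to dimension one.}
Suppose that $\coker\psi\neq0$, and let $\p$ be a minimal prime of its support. By Step 1, $\height\p\geq1$. Since $K_\p$ has positive depth and $(\coker\psi)_\p$ has finite nonzero length, we get $\depth N_\p=1$. So $\height\p=1$ by \eqref{S2}. It is therefore enough to prove that $\psi$ is onto when $\dim R=1$, which we now assume.

\smallskip
\noindent\emph{Step 3: the index of $K$.}
All indices are taken in the bases of Step 1 and in their duals. The module $\C$ is a lattice in $Q$; put $c=\ind(\C)$. By Lemma~\ref{index}-(3), $\ind(F)=\ind(G)=0$.

Since $\C$ is torsion-free, $\varphi(F)$ is the intersection of $G$ with the span of $g_1,\ldots,g_{r-1}$. Lemma~\ref{index}-(2) gives $\ind(\varphi(F))=-c$. Next, $K$ is the intersection of $F$ with the span of $f_r,\ldots,f_s$, and $F/K\simeq\varphi(F)$. The same lemma gives
\[ \ind(K)=c. \]
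If $s=r$, then $\psi(\C)=\C f_r$ also has index $c$, so $\psi(\C)=K$ by Lemma~\ref{index}-(1).

\smallskip
\noindent\emph{Step 4: the index of $T$.}
Let $s=r+1$. In the standard bases, the lattices $G^*\otimes\C$ and $F^*\otimes\C$ are $\C^r$ and $\C^{r+1}$. By Lemma~\ref{index}-(3), their indices in the new bases are $rc$ and $(r+1)c$.

The map $\varphi^*$ sends $g_i^*$ to $f_i^*$ for $i<r$, and $g_r^*$ to $0$. Its kernel on $G^*\otimes\C$ is $\Hom(\C,\C)=R\,\iota(1)=Rg_r^*$, which has index $0$. Hence its image $U$ has index $rc$ in the span of $f_1^*,\ldots,f_{r-1}^*$. Since $T$ is torsion-free, $U$ is the intersection of this span with $F^*\otimes\C$. Therefore
\[ \ind(T)=(r+1)c-rc=c. \]
By \eqref{values}, $\ind(\psi(T))=c=\ind(K)$. So $\psi(T)=K$.
\end{proof}

The square case recovers Kimura's inequality.

\begin{Corollary}[{cf. \cite[Theorem 1.4]{Kimura}}]\label{kimura}
Let $R$ be a Cohen-Macaulay local ring and $\C$ a semidualizing module of rank one. If $\C$ is not free, then $\beta_1(\C)\geq\beta_0(\C)+1$.
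\end{Corollary}

\begin{proof}
Otherwise $\C$ has a square presentation $\varphi$, and $K\simeq\C$ by Theorem~\ref{exact}. The sequence $0\rar K\rar F\rar\varphi(F)\rar0$ splits, because $\Ext^1_R(\varphi(F),\C)\simeq\Ext^2_R(\C,\C)=0$. So $\C$ is free.
\end{proof}

\section{Minimal values of the relation degree}

\noindent
The sequence \eqref{six} builds the second syzygy of $\C$ out of copies of $\C$. It therefore controls the whole free resolution of $\C$, and this lets us compare $R$ with a generic determinantal ring.

\begin{Theorem}\label{lift}
Let $R$ be a complete Cohen-Macaulay local ring and $\C$ a semidualizing module of rank one. Suppose that $\beta_0(\C)=r\geq2$ and $\beta_1(\C)=r+1$.
\begin{enumerate}[{\rm (1)}]
\item We have $P_\C(t)=(r+t-t^2)/(1-t-rt^2)$.
\item There is a surjection $S\rar R$, with $S$ a complete Cohen-Macaulay local ring of codimension two and type $r$, such that $\pd_SR<\infty$ and $\C\simeq\omega_S\otimes_SR$.
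\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\varphi$ be a minimal presentation matrix of $\C$.

\smallskip
\noindent (1) Theorem~\ref{exact} gives exact sequences
\[ 0\rar R\rar\C^r\rar U\rar0,\qquad 0\rar U\rar\C^{r+1}\rar K\rar0. \]
Since $\iota(1)\notin\m\C^r$, the map $\Tor^R(\C^r,k)\rar\Tor^R(U,k)$ is onto and $P_U=rP_\C-1$. The entries of $\varphi$ lie in $\m$, so $\C^r\rar\C^{r+1}$ induces the zero map on $\Tor^R(-,k)$. Hence so does $U\rar\C^{r+1}$, and $P_K=(r+1)P_\C+tP_U$. Since $P_\C=r+(r+1)t+t^2P_K$, we obtain
\[ \big(1-(r+1)t^2-rt^3\big)P_\C=r+(r+1)t-t^3. \]
Now divide both sides by $1+t$.

\smallskip
\noindent (2) Choose a complete regular local ring $A$ mapping onto $R$, and an $r\times(r+1)$ matrix $X$ of indeterminates. Put
\[ S=A[[X]]/I_r(X),\qquad \D=\coker\big(X\colon S^{r+1}\rar S^r\big). \]
The ideals $I_r(X)$ and $I_{r-1}(X)$ have heights $2$ and $6$ \cite[Section 7.3]{BH}. By Theorem~\ref{known}-(3), $S$ is Cohen-Macaulay of type $r$ with canonical module $\D$. It has codimension two because $r\geq2$. No minimal prime of $S$ contains $I_{r-1}(X)$, so $\D$ is cyclic at each of them. Hence $\D$ has rank one.

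Since $I_r(\varphi)=0$, the substitution $X\mapsto\varphi$ defines a surjection $S\rar R$, and $\D\otimes_SR\simeq\C$. By Theorem~\ref{exact}, applied over $S$, the complex \eqref{six} of the matrix $X$ is exact. Break it into short exact sequences
\[
\begin{array}{ll}
{\rm (a)}\ \ 0\rar S\rar\D^r\rar U'\rar0,\qquad & {\rm (b)}\ \ 0\rar U'\rar\D^{r+1}\rar K'\rar0,\\[4pt]
{\rm (c)}\ \ 0\rar K'\rar S^{r+1}\rar\Omega\rar0,\qquad & {\rm (d)}\ \ 0\rar\Omega\rar S^r\rar\D\rar0.
\end{array}
\]
Tensoring the complex of $X$ with $R$ gives the complex of $\varphi$, which is exact by Theorem~\ref{exact} applied over $R$. Consequently each of (a)--(d) remains exact after tensoring with $R$.

Write $\tau_i=\Tor_i^S(\D,R)$. From (d) and (c) we get $\tau_1=\tau_2=0$, and $\tau_{j+2}\simeq\Tor_j^S(K',R)$ for $j\geq1$. From (a), $\Tor_j^S(U',R)$ is a quotient of $\tau_j^{\,r}$ for every $j\geq1$. From (b), $\tau_3$ is a quotient of $\tau_1^{\,r+1}$, and for $j\geq2$ there is an exact sequence
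\[ \tau_j^{\,r+1}\rar\tau_{j+2}\rar\Tor^S_{j-1}(U',R). \]
By induction, $\tau_i=0$ for all $i>0$.

The module $\D$ is maximal Cohen-Macaulay and is not free, so it has infinite projective dimension. Theorem~\ref{known}-(4) now gives $\pd_SR<\infty$.
\end{proof}

For the canonical ideal this becomes a classification.

\begin{Theorem}\label{main}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$ and type $r\geq2$, with a canonical ideal $\C$. The following conditions are equivalent.
\begin{enumerate}[{\rm (1)}]
\item $\C$ has at most $r+1$ minimal relations.
\item $\rdeg(R)=2$.
\item $\widehat R\simeq S/J$, where $S$ is a Cohen-Macaulay local ring of codimension two and $J$ is a Gorenstein ideal of $S$.
\item ${\displaystyle \sum_{i\geq0}\mu^{d+i}(R)\,t^i=\frac{r+t-t^2}{1-t-rt^2}}$.
\end{enumerate}
In {\rm (3)}, the ring $S$ has type $r$, and it can be taken to be a generic determinantal ring $A[[X]]/I_r(X)$ over a regular local ring $A$.
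\end{Theorem}

\begin{proof}
We may assume that $R$ is complete. Conditions (1) and (2) are equivalent by Corollary~\ref{kimura}, and they imply (4) by Theorem~\ref{lift}-(1). The series in (4) begins with $r+(r+1)t$, so (4) implies (2).

Suppose that $R=S/J$, with $S$ complete and Cohen-Macaulay and with $g=\pd_SR$ finite. Then $g=\grade J=\dim S-d$. Set $E=\Ext^g_S(R,S)$. The functor $\Ext^g_S(R,-)$ is right exact, so Theorem~\ref{known}-(2) gives
\begin{equation}\label{tensor}
\C\simeq\Ext^g_S(R,\omega_S)\simeq E\otimes_S\omega_S.
\end{equation}

Assume (2), and take $S$ from Theorem~\ref{lift}-(2). Counting generators in \eqref{tensor} gives $r=\nu(E)\,r$, so $E$ is cyclic. The annihilator of $E$ contains $J$, and it is contained in the annihilator $J$ of $\C$. Hence $E\simeq S/J$, which is (3).

Assume (3). We may complete $S$. By \eqref{tensor}, $\C\simeq\omega_S\otimes_SR$, so $S$ has type $r$. By Theorem~\ref{known}-(3), $\omega_S$ has an $r\times(r+1)$ presentation. Hence so does $\C$, which is (1).
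\end{proof}

Christensen, Striuli and Veliche \cite{CSV} asked whether the Bass numbers of a non-Gorenstein ring increase. Their answer in codimension two now holds on the whole stratum $\rdeg(R)=2$.

\begin{Corollary}
Let $R$ satisfy the conditions of Theorem~\ref{main}. Then
\[ \mu^{d+2}(R)=r(r+1),\qquad 2\,\mu^i(R)\leq\mu^{i+1}(R)\leq r\,\mu^i(R)\quad\text{for all } i\geq d+1. \]
\end{Corollary}

\begin{proof}
Put $b_i=\mu^{d+i}(R)$. The series gives $b_1=r+1$, $b_2=rb_1$, and $b_{i+1}=b_i+rb_{i-1}$ for $i\geq2$. The ratios $\rho_i=b_{i+1}/b_i$ thus satisfy $\rho_1=r$ and $\rho_i=1+r/\rho_{i-1}$. The function $1+r/\rho$ maps the interval $[2,r]$ into itself.
\end{proof}

\begin{Example}
The ideal $J$ cannot be omitted, nor can it be taken to be a complete intersection. Let $B=k[[Y_1,\ldots,Y_n]]/I$ be any Gorenstein ring. Let $S=k[[t^3,t^4,t^5]][[Y_1,\ldots,Y_n]]$ and $J=IS$. By flatness, $J$ is a Gorenstein ideal of $S$. The ring $R=S/J$ has the canonical ideal $(t^3,t^4)R$, and its Bass numbers are $2,3,6,12,\ldots$ for every $B$. So the stratum contains rings of every codimension $\geq2$, with arbitrarily complicated Gorenstein part.
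\end{Example}

\begin{Remark}\label{deform}
Theorem~\ref{main} also holds, with $\omega_{\widehat R}$ in place of $\C$, whenever $\widehat R\simeq R'/(\mathbf x)$ for a regular sequence $\mathbf x$ in a complete ring $R'$ that has a canonical ideal. Indeed, conditions (1), (2) and (4) are the same for $R$ and $R'$. If they hold, then $\widehat R$ has finite projective dimension over the ring $S$ attached to $R'$, and the arguments with \eqref{tensor} apply unchanged. By polarization, this covers all Cohen-Macaulay quotients of a power series ring over a field by monomial ideals.
\end{Remark}

\section{Rings of type two}

\subsubsection*{Rings without a canonical ideal}
The lattices of Section 3 are not available over an Artinian ring. In type two, a length count can replace them. It is modeled on Serre's proof that partial Euler characteristics of Koszul complexes are non-negative \cite[Chapter IV, Appendix II]{Serre}.

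\begin{Theorem}\label{type2}
Let $R$ be any Cohen-Macaulay local ring of dimension $d$ and type two. Then $\mu^{d+1}(R)\geq3$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{basic}-(1), we may assume that $R$ is Artinian. Suppose that $\beta_1(\omega_R)\leq2$. Then $\omega_R$ is presented by a $2\times2$ matrix $\varphi$ with entries in $\m$, and $\det\varphi=0$. Let $T$ be the module attached to $\varphi$ in Section 3. It is the cokernel of an endomorphism of $\omega_R^2$ whose kernel is $\Hom(\omega_R,\omega_R)\simeq R$. Hence
\begin{equation}\label{equal}
\lambda(T)=\lambda(R).
\end{equation}

Let $X=\left[\begin{smallmatrix}x&y\\ z&w\end{smallmatrix}\right]$, let $S=\ZZ[x,y,z,w]/(xw-yz)$, and let $I=(x,y,z,w)S$. Make $R$ an $S$-algebra through $X\mapsto\varphi$. Over $S$, the rule $\alpha\otimes g\mapsto\alpha(\adj(X)g)$ maps the module $T$ of the matrix $X$ onto $I$. After tensoring with $R$ we get a surjection $T\rar I\otimes_SR$. Therefore
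\begin{equation}\label{lower}
\lambda(T)\geq\lambda(I\otimes_SR)=\lambda(R)-\lambda(R/IR)+\lambda\big(\Tor_1^S(S/I,R)\big).
\end{equation}

Consider $S_2=S/(z,w)=\ZZ[x,y]$ and $S_1=S_2/(y)=\ZZ[x]$. We have exact sequences
\[ 0\rar S_2\xrightarrow{\,y\,}S_2\rar S_1\rar0,\qquad 0\rar S_1\xrightarrow{\,x\,}S_1\rar S/I\rar0. \]
Put $H=\Tor_1^S(S_1,R)$, an $R$-module of finite length. By the first sequence, $H$ maps onto the kernel of $y$ on $S_2\otimes_SR$. This kernel is nonzero, because $S_2\otimes_SR\neq0$ and $y$ acts nilpotently. So $H\neq0$, and hence $H/xH\neq0$.

The second sequence gives an exact sequence
\[ 0\rar H/xH\rar\Tor_1^S(S/I,R)\rar(0:_{S_1\otimes_SR}x)\rar0. \]
The last term has the same length as the cokernel of $x$ on $S_1\otimes_SR$, which is $R/IR$. Thus $\lambda(\Tor_1^S(S/I,R))>\lambda(R/IR)$. Now \eqref{lower} contradicts \eqref{equal}.
\end{proof}

\begin{Corollary}\label{generic2}
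Let $R$ be a non-Gorenstein Cohen-Macaulay local ring of dimension $d$ with a canonical module. Suppose that $R_\p$ has type at most two for every minimal prime $\p$. Then $\mu^{d+1}(R)>\mu^d(R)$.
\end{Corollary}

\begin{proof}
If every such $R_\p$ is Gorenstein, apply Corollary~\ref{kimura}. Otherwise some $R_\p$ has type two, and $\rdeg(R)\geq\rdeg(R_\p)\geq2$ by Proposition~\ref{basic}-(2) and Theorem~\ref{type2}.
\end{proof}

\subsubsection*{Hyperplane sections}
Let $R$ have a canonical ideal $\C\subset\m$. By \cite[Proposition 2.3 and Theorem 3.1]{GGHHV}, its bi-canonical degree is
\begin{equation}\label{bideg}
\bideg(R)=\sum_{\height\p=1}\lambda\big((R/\tr(\C))_\p\big)\deg(R/\p).
\end{equation}
Call $h\in\m$ \emph{admissible} if it is regular on $R$ and on $R/\C$. Then $\C/h\C$ is a canonical ideal of $R/(h)$. In \cite[Conjecture 5.5]{GGHHV} it is conjectured that $\bideg(R)\geq\bideg(R/(h))$ when $h$ is admissible and $\C$ is equimultiple. For surfaces of type two the inequality goes the other way. Part (1) below is well known; compare \cite[Section 3]{HHS}.

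\begin{Proposition}\label{section}
Let $R$ be a Cohen-Macaulay local ring of type two with a canonical ideal $\C$. Let $\varphi$ be a minimal presentation matrix of $\C$, and set $B=R/I_1(\varphi)$.
\begin{enumerate}[{\rm (1)}]
\item $\C^*$ is isomorphic to the first syzygy of $\C$, and $\tr(\C)=I_1(\varphi)$.
\item $\nu(\C^*)\geq3$, with equality if and only if $R$ satisfies the conditions of Theorem~\ref{main}.
\item If $\dim R=2$ and $h$ is admissible, then $\bideg(R)\leq\bideg(R/(h))$. The inequality is strict if $\depth B=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $\C=(u,v)$. The map $f\mapsto(f(v),-f(u))$ embeds $\C^*$ in the module of relations of $u,v$. Any two relations have determinant zero, because $I_2(\varphi)=0$. So each relation $(p,q)$ defines an element $f\in\C^*$ with $f(u)=-q$ and $f(v)=p$. Both assertions follow.

\smallskip
\noindent (2) This follows from (1), Corollary~\ref{kimura} and Theorem~\ref{main}.

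\smallskip
\noindent (3) By (1) and \eqref{bideg}, applied to $R/(h)$, we have $\bideg(R/(h))=\lambda(B/hB)>0$. If $\dim B=0$, then $\bideg(R)=0$. Otherwise $\dim B=1$ and $\bideg(R)=\deg(B)$. In that case $h$ is a parameter of $B$, since $\C\subset\tr(\C)$, and
\[ \lambda(B/hB)=\mathrm{e}_0(h;B)+\lambda(0:_Bh)\geq\deg(B)+\lambda(0:_Bh). \qedhere \]
\end{proof}

\begin{Example}
Let $R=k[[X,Y,Z,W]]/I_2(\varphi)$, where
\[ \varphi=\begin{bmatrix}X^2&Y^2&Z\\ Y^2&Z&WXY\end{bmatrix}. \]
With lower case letters for the images of the variables, the defining equations are
\[ x^2z=y^4,\qquad y^2z=wx^3y,\qquad z^2=wxy^3. \]
The ring $R/(x,w)$ is Artinian. So $R$ is Cohen-Macaulay of dimension two and type two, and $x,w$ is a regular sequence.

The radical of $I_1(\varphi)$ is the height one prime $\p=(x,y,z)$. Hence $\omega_R=\coker\varphi$ has rank one. Sending its generators to $y^2$ and $-x^2$ identifies it with the ideal $\C=(x^2,y^2)$. The first two equations give $y^6=wx^5y$. Thus $y$ is integral over $(x)$, and $(x^2)$ is a reduction of $\C$. So $\C$ is equimultiple.

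Here $B=k[[X,Y,W]]/(X^2,Y^2,WXY)$. We have $\lambda(B_\p)=3$ and $R/\p=k[[W]]$, so $\bideg(R)=3$. The class of $XY$ is a nonzero socle element of $B$. By Proposition~\ref{section},
\[ \bideg(R/(h))\geq4>\bideg(R) \]
for every admissible $h$. For instance $w$ is admissible, since $R/\C=k[[X,Y,Z,W]]/(X^2,Y^2,Z^2)$, and $\bideg(R/(w))=4$. Thus the conjecture fails even for a general hyperplane section.
\end{Example}

The proof of Corollary~\ref{generic2} reduces the question of Jorgensen and Leuschke to the first question below. Our methods answer neither one.

\begin{Questions}
Let $R$ be an Artinian local ring of type $r\geq 2$.
\begin{enumerate}[(1)]
\item Can $\mu^1(R)=r$ hold when $r\geq3$?
\item If $\mu^1(R)=r+1$, must $\mu^2(R)=r(r+1)$? By Remark~\ref{deform}, a counterexample could not be the quotient of a ring with a canonical ideal by a regular sequence.
\end{enumerate}
\end{Questions}

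\begin{thebibliography}{99}

\bibitem{Av} L. L. Avramov, Infinite free resolutions, in: \emph{Six Lectures on Commutative Algebra}, Progr. Math. 166, Birkh\"auser, 1998, 1--118.

\bibitem{AF} L. L. Avramov and H.-B. Foxby, Locally Gorenstein homomorphisms, \emph{Amer. J. Math.} 114 (1992), 1007--1047.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BR} D. A. Buchsbaum and D. S. Rim, A generalized Koszul complex. II. Depth and multiplicity, \emph{Trans. Amer. Math. Soc.} 111 (1964), 197--224.

\bibitem{CSV} L. W. Christensen, J. Striuli and O. Veliche, Growth in the minimal injective resolution of a local ring, \emph{J. Lond. Math. Soc.} 81 (2010), 24--44.

\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{GGHHV} L. Ghezzi, S. Goto, J. Hong, H. L. Hutson and W. V. Vasconcelos, The bi-canonical degree of a Cohen-Macaulay ring, \emph{J. Algebra} 571 (2021), 55--74.

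\bibitem{GGHV} L. Ghezzi, S. Goto, J. Hong and W. V. Vasconcelos, Invariants of Cohen-Macaulay rings associated to their canonical ideals, \emph{J. Algebra} 489 (2017), 506--528.

\bibitem{HHS} J. Herzog, T. Hibi and D. I. Stamate, The trace of the canonical module, \emph{Israel J. Math.} 233 (2019), 133--165.

\bibitem{HK} J. Herzog and S. Kumashiro, Upper bound on the colength of the trace of the canonical module in dimension one, arXiv:2201.12508.

\bibitem{J} D. A. Jorgensen, A generalization of the Auslander--Buchsbaum formula, \emph{J. Pure Appl. Algebra} 144 (1999), 145--155.

\bibitem{JL} D. A. Jorgensen and G. J. Leuschke, On the growth of the Betti sequence of the canonical module, \emph{Math. Z.} 256 (2007), 647--659.

\bibitem{Kimura} K. Kimura, On some problems concerning the growth of Betti numbers, arXiv:2610.29309.

\bibitem{SW} S. Sather-Wagstaff, Bass numbers and semidualizing complexes, arXiv:0812.0643.

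\bibitem{Serre} J.-P. Serre, \emph{Local Algebra}, Springer, 2000.

\end{thebibliography}

\end{document}
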